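\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\alg}{\textbf{EarliestFit}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Chd}{\mathit{Chd}}
\newcommand{\Des}{\mathit{Des}}

\begin{document}

\title{A Simpler and Faster Algorithm for Unordered Tree Inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{unordered tree inclusion problem}, one is given a pattern
tree~$P$ and a target tree~$T$, both node-labeled, and must find all minimal
subtrees of~$T$ from which $P$ can be obtained by deleting nodes.
Akutsu, Jansson, Li, Takasu, and Tamura solved this NP-hard problem in
$O(d \cdot 2^d \cdot mn^2)$ time and $O(d \cdot 2^d \cdot n + mn)$ space,
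where $P$ has $m$~nodes and degree~$d$, and $T$ has $n$~nodes.
We give a short, self-contained proof of their theorem, based on one
recurrence that assigns a single integer to each set of siblings in~$P$.
The proof also improves the bounds to $O(2^d \cdot mn)$ time and
$O(2^d + mn)$ space.
\end{abstract}

\section{Introduction}

A basic question in tree pattern matching is whether one rooted, node-labeled
tree occurs inside another once irrelevant nodes are ignored.
The \emph{tree inclusion problem} makes this precise: for a pattern tree~$P$
and a target tree~$T$, it asks for all minimal subtrees of~$T$ that can be
turned into~$P$ by node deletions.
Let $m$ and~$n$ be the numbers of nodes in~$P$ and~$T$, and let $d$ be the
largest number of children of a node in~$P$.
For unordered trees the problem is NP-hard, and Kilpel\"{a}inen and
Mannila~\cite{KM95} solved it in $O(d \cdot 2^{2d} \cdot mn)$ time.
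The main theorem of Akutsu et al.~\cite[Theorem~1]{AJLTT21} lowers the
exponential factor to~$2^d$ at the price of another factor of~$n$.
Their proof propagates families of subsets of siblings through a directed
acyclic graph that represents the ``left of'' relation in~$T$.
It then builds a sparser graph with virtual nodes and shows that reachability
is preserved.

Our contribution is a simpler proof of this theorem.
In preorder, the subtrees of~$T$ are intervals, so the children of a pattern
node have to be assigned disjoint intervals.
If we assign them from left to right, then all we need to remember about a set
of children is how early its intervals can end.
This number satisfies a one-line recurrence (Lemma~\ref{lem:rec}), which
replaces the set families, both graphs, and the reachability argument.
The resulting algorithm runs in time linear in~$n$; see
Table~\ref{tab:bounds}.

\begin{table}[h!]
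\caption{Bounds for unordered tree inclusion.
In the second row, one factor of~$n$ in the running time may be replaced by
the height of~$T$.}
\label{tab:bounds}
\begin{center}
\begin{tabular}{l|c|c} \hline
Result & Time & Space \\ \hline
Kilpel\"{a}inen and Mannila~\cite{KM95} & $O(d \cdot 2^{2d} \cdot mn)$ & --- \\
Akutsu et al.~\cite{AJLTT21} & $O(d \cdot 2^d \cdot mn^2)$
  & $O(d \cdot 2^d \cdot n + mn)$ \\
Theorem~\ref{thm:main} & $O(2^d \cdot mn)$ & $O(2^d + mn)$ \\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Related results}

Tree inclusion is a special case of the tree edit distance problem, and
Bille~\cite{Bille05} surveys both.
Here we discuss the work from which our ingredients come.

For \emph{ordered} trees, Kilpel\"{a}inen and Mannila~\cite{KM95} gave an
$O(mn)$-time algorithm that places the children of a pattern node greedily
from left to right, looking up the next occurrence of each child in a table.
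Our table $\Next$ is a version of theirs.
Bille and G{\o}rtz~\cite{BG11} later solved the ordered problem in linear
space.

For \emph{unordered} trees, NP-hardness was shown by Matou\v{s}ek and
Thomas~\cite{MT92} and by Kilpel\"{a}inen and Mannila~\cite{KM95}.
The recursive description of inclusion in Proposition~\ref{prop:split} is
standard; forms of it are used by Akutsu et
al.~\cite[Proposition~1]{AJLTT21} and by Michaliszyn et
al.~\cite[proof of Theorem~4.13]{MMSWW12}.

Optimizing over all orders of a set by dynamic programming on its subsets is
the method of Bellman~\cite{Bellman62} and of Held and Karp~\cite{HK62}.
Keeping only the earliest completion time in each state is a familiar form of
it in problems with time windows; see, e.g., Christofides et al.~\cite{CMT81}.
Choosing disjoint intervals, at most one per job, is known as \emph{job
interval selection}.
Halld\'{o}rsson and Karlsson~\cite{HK06} gave a dynamic program for it, which
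in the formulation of van Bevern et al.~\cite{BMNW15} has an entry for every
pair of a position and a set of jobs, and takes $O(2^{\gamma} N)$ time for
$\gamma$~jobs and $N$~intervals.

In short, our algorithm is the ordered algorithm of~\cite{KM95} with the order
of the siblings chosen by the Bellman--Held--Karp method.
We claim only this combination and the bounds it yields, which we have not
seen stated before.
The proof below does not depend on any of the cited results.

\subsection{Applications}

Tree inclusion serves as a query primitive for structured text and XML
databases~\cite{BG11,KM95}, and Mori et al.~\cite{Mori15} applied a variant
of the unordered problem with costs to glycan, weblog, and bibliographic data.
When a small query is matched against a large document, the dependence of the
running time on~$n$ is of particular interest.

\section{Definitions and notation}

Trees are rooted, unordered, and node-labeled.
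A tree~$T$ has root $r(T)$ and node set $V(T)$.
A node~$v$ has label $\ell(v)$, set of children $\Chd(v)$, and set of strict
descendants $\Des(v)$.
The subtree consisting of~$v$ and $\Des(v)$ is $T(v)$.
Two such subtrees are disjoint exactly when their roots are distinct and
neither root is an ancestor of the other.

\emph{Deleting} a node removes it and hands its children to its parent; the
root may be deleted only if it has exactly one child.
An \emph{inclusion mapping} from~$P$ to~$T$ is a label-preserving injection
$\phi \colon V(P) \to V(T)$ such that $y \in \Des(x)$ if and only if
$\phi(y) \in \Des(\phi(x))$.
As is well known, such a mapping exists if and only if $P$ can be obtained
from~$T$ by deletions.
Indeed, deletions do not change ancestry among the remaining nodes, and
deleting all nodes outside the image of~$\phi$, bottom-up, leaves a copy
of~$P$.

Following~\cite{AJLTT21}, we write $P(u) \subset T(v)$ if some inclusion
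mapping from $P(u)$ to $T(v)$ sends $u$ to~$v$.
We write $P(u) \prec T(v)$ if, in addition, no $w \in \Des(v)$ satisfies
$P(u) \subset T(w)$.
The \emph{unordered tree inclusion problem} is to output all $v \in V(T)$ with
$P(r(P)) \prec T(v)$.
We use a unit-cost RAM in which a label, a node number, or a table index
occupies one word.

\begin{definition}
\label{def:fit}
A set~$U$ of siblings in~$P$ \emph{fits into} a set $J \subseteq V(T)$ if there
are nodes $w_x \in V(T)$, one for each $x \in U$, such that
$P(x) \subset T(w_x)$ and the sets $V(T(w_x))$ are pairwise disjoint subsets
of~$J$.
\end{definition}

The empty set fits into every~$J$, and a set that fits into~$J$ also fits into
every superset of~$J$.

\begin{proposition}
\label{prop:split}
$P(u) \subset T(v)$ if and only if $\ell(u) = \ell(v)$ and $\Chd(u)$ fits into
$\Des(v)$.
\end{proposition}

\begin{proof}
Let $\phi$ witness $P(u) \subset T(v)$.
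Then $\ell(u) = \ell(v)$.
For $x \in \Chd(u)$, put $w_x = \phi(x) \in \Des(v)$.
The restriction of~$\phi$ to $P(x)$ witnesses $P(x) \subset T(w_x)$.
The nodes~$w_x$ are distinct and none is an ancestor of another, so their
subtrees are disjoint.

Conversely, take the union of mappings witnessing $P(x) \subset T(w_x)$ for
$x \in \Chd(u)$, and also send $u$ to~$v$.
This is a label-preserving injection, and it preserves ancestry in both
directions within each $P(x)$.
Nodes in different subtrees $P(x)$ are unrelated by ancestry, and so are their
images, since the subtrees $T(w_x)$ are disjoint.
Finally, $u$ is an ancestor of all other nodes of $P(u)$, and $v$ is an
ancestor of their images.
\end{proof}

\section{An $O(2^d \cdot mn)$-time algorithm}

Identify the nodes of~$T$ with their numbers $1,\ldots,n$ in any preorder
traversal, and let $e(v) = v + |V(T(v))|$.
Writing $[a,b)$ for $\{a,\ldots,b-1\}$, we have
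\[
V(T(v)) = [v,e(v)) \qquad\mbox{and}\qquad \Des(v) = [v+1,e(v)).
\]
For $x \in V(P)$ and $t \in \{1,\ldots,n+1,\infty\}$, let $\Next(x,t)$ be the
earliest end of an occurrence of $P(x)$ that starts at~$t$ or later:
\begin{equation}
\label{eq:next}
\Next(x,t) = \min \{\, e(w) \mid t \le w \le n,\ P(x) \subset T(w) \,\},
\end{equation}
where $\min \emptyset = \infty$.
Now fix $u \in V(P)$ and $v \in V(T)$.
For $U \subseteq \Chd(u)$, define
\[
F(U) = \min \{\, t \mid v+1 \le t \le n+1,\ U \mbox{ fits into } [v+1,t) \,\}.
\]
Then $F(\emptyset) = v+1$, and Proposition~\ref{prop:split} says that
\begin{equation}
\label{eq:test}
P(u) \subset T(v) \iff \ell(u) = \ell(v) \mbox{ and } F(\Chd(u)) \le e(v).
\end{equation}

\begin{lemma}
\label{lem:rec}
For every nonempty $U \subseteq \Chd(u)$,
\[
F(U) = \min_{x \in U} \Next\bigl(x, F(U \setminus \{x\})\bigr).
\]
\end{lemma}

\begin{proof}
$(\le)$
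Suppose that the term for~$x$ is finite.
It equals $e(w)$ for some $w \ge F(U \setminus \{x\})$ with
$P(x) \subset T(w)$.
Thus $U \setminus \{x\}$ fits into $[v+1,w)$, and giving $x$ the interval
$[w,e(w))$ shows that $U$ fits into $[v+1,e(w))$.
Hence $F(U) \le e(w)$.

$(\ge)$
Suppose that $F(U)$ is finite, and take disjoint intervals witnessing that $U$
fits into $[v+1,F(U))$.
Let the rightmost one be $[w,e(w))$, belonging to $x \in U$.
The others lie in $[v+1,w)$, so $F(U \setminus \{x\}) \le w$.
Hence $\Next(x,F(U \setminus \{x\})) \le e(w) \le F(U)$.
\end{proof}

For example, let $u$ have label~$a$ and two leaf children $x$ and~$y$, with
labels $b$ and~$c$.
Let $T$ have nodes $1,2,3,4$ with labels $a,b,c,b$, where
$\Chd(1) = \{2,4\}$ and $\Chd(2) = \{3\}$.
For $v = 1$ we get $F(\emptyset) = 2$, $F(\{x\}) = F(\{y\}) = 4$, and
\[
F(\{x,y\}) = \min\{\Next(x,4),\Next(y,4)\} = \min\{5,\infty\} = 5 = e(1).
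\]
So $P(u) \subset T(1)$, and the recurrence has found that $y$ must be placed
before~$x$.

Algorithm~\ref{alg:main} fills in the table $\Next$ using
Lemma~\ref{lem:rec} and~\eqref{eq:test}.
It stores subsets of $\Chd(u)$ as binary numbers and visits them in increasing
order, so that every set comes after its proper subsets.

\begin{algorithm}[h!]
\caption{\alg$(P,T)$}
\label{alg:main}
\begin{algorithmic}
\FOR{all $u \in V(P)$, children before parents}
  \STATE $\Next(u,n+1) := \infty$; \ $\Next(u,\infty) := \infty$
  \FOR{$v := n, n-1, \ldots, 1$}
    \STATE $F(\emptyset) := v+1$
    \FOR{all nonempty $U \subseteq \Chd(u)$ in increasing order}
      \STATE $F(U) := \min_{x \in U} \Next(x, F(U \setminus \{x\}))$
    \ENDFOR
    \IF{$\ell(u) = \ell(v)$ \AND $F(\Chd(u)) \le e(v)$ \AND $e(v) < \Next(u,v+1)$}
      \STATE $\Next(u,v) := e(v)$; \ output $v$ if $u = r(P)$
    \ELSE
      \STATE $\Next(u,v) := \Next(u,v+1)$
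    \ENDIF
  \ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
\alg{} solves the unordered tree inclusion problem in $O(2^d \cdot mn)$ time
and $O(2^d + mn)$ space.
\end{theorem}

\begin{proof}
Consider the iteration for $(u,v)$, and assume inductively that all entries of
$\Next$ computed so far are correct.
These include $\Next(u,v+1)$ and all entries for the children of~$u$.
By Lemma~\ref{lem:rec}, $F$ is computed correctly, so by~\eqref{eq:test} the
first two conditions of the test together say that $P(u) \subset T(v)$.
By~\eqref{eq:next}, $\Next(u,v)$ equals $\min\{e(v),\Next(u,v+1)\}$ in that
case and $\Next(u,v+1)$ otherwise.
This is the value that the algorithm assigns.

A node $w > v$ has $e(w) \le e(v)$ if it is a descendant of~$v$, and
$e(w) > w \ge e(v)$ if it is not.
The third condition, $e(v) < \Next(u,v+1)$, therefore says that no
$w \in \Des(v)$ satisfies $P(u) \subset T(w)$.
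So the test succeeds exactly when $P(u) \prec T(v)$, and the output is correct.

The preorder numbers and the values $e(v)$ take $O(n)$ time to compute.
The iteration for $(u,v)$ takes $O(1 + |\Chd(u)| \cdot 2^d)$ time.
Since $\sum_{u} |\Chd(u)| = m-1$, the total is $O(2^d \cdot mn)$.
The table $\Next$ has $m(n+2)$ entries, and one array of $2^d$ entries is
reused for~$F$ in all iterations.
\end{proof}

\noindent
\textbf{Remark:}
The analysis in~\cite{AJLTT21} charges $O(d)$ for storing or handling a subset
of $\Chd(u)$.
Under that convention, our bounds become $O(d \cdot 2^d \cdot mn)$ time and
$O(d \cdot 2^d + mn)$ space.
These still imply Theorem~1 of~\cite{AJLTT21} in full, with a factor of~$n$ to
spare in the running time.

\section{Concluding remarks}

Remembering one position for each set of siblings is enough to solve unordered
tree inclusion within a factor of~$2^d$ of the classic $O(mn)$ bound for
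ordered trees.
The base of the exponential is unchanged.
Thus our algorithm does not supersede the algorithms with smaller bases that
Akutsu et al.~\cite{AJLTT21} gave for restricted inputs, and it does not answer
their question of whether $(2-\varepsilon)^d \cdot \mathit{poly}(m,n)$ time is
possible in general for some constant $\varepsilon > 0$.

Another question is whether $O(2^d \cdot mn)$ time can be achieved for the
variant with costs of Mori et al.~\cite{Mori15}.
There, a placement that ends later may be cheaper, so the earliest end alone
no longer carries enough information.

\end{document}
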